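\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of $\ell^p$-improving for discrete curves]{A short proof of some subcritical $\ell^p$-improving estimates for discrete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the restricted weak-type estimates of Dendrinos, Hughes and Vitturi for averages along polynomial curves in $\mathbb{Z}^d$. The method of refinements is replaced by a bound for the norm of a finite matrix. The paucity estimates are replaced by a single, weaker count of solutions, which requires only the divisor bound.
\end{abstract}

\maketitle

\section{Introduction}
Let $\gamma=(P_1,\ldots,P_d)$, where the $P_j\in\mathbb{Z}[X]$ are non-constant and have \emph{separated degrees}, that is, $\deg P_1<\dots<\deg P_d$. The $\ell^p$-improving problem asks how fast the $\ell^p(\mathbb{Z}^d)\to\ell^q(\mathbb{Z}^d)$ norm of the average
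\[ \mathcal{A}_N f(\bm{x}):=\frac1N\sum_{n=1}^N f(\bm{x}-\gamma(n)) \]
decays with $N$. With $D:=\sum_j\deg P_j$, Dendrinos, Hughes and Vitturi \cite{DHV} conjectured that for $q\geq p$
\[ \|\mathcal{A}_N\|_{\ell^p\to\ell^q}\lesssim_\epsilon N^{\epsilon}\big(N^{-D(1/p-1/q)}+N^{-1/q'}+N^{-1/p}\big). \]
The exponents are called \emph{supercritical} when the first term is the largest, and \emph{subcritical} otherwise.\par
Supercritical estimates were obtained for the squares by Han, Lacey and Yang \cite{HLY}, and for the moment curve by Han, Kova\v{c}, Lacey, Madrid and Yang \cite{HKLMY}. Dasu, Demeter and Langowski \cite{DDL} settled the corresponding problem for paraboloids. The subcritical regime was taken up in \cite{DHV}, and Hughes \cite{Hughes} later extended the results of that paper to all curves with separated degrees.

\subsection{Main results}
The purpose of this note is to give a simpler proof of the main theorem of \cite{DHV}.

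\begin{theorem}[{\cite[Theorem 1]{DHV}}]\label{main_theorem}
Let $\gamma$ be as above, and assume one of the following:
\begin{enumerate}[(i)]
\item $k=1$, and $\gamma$ is not a single linear polynomial;
\item $k=2$, $d\geq2$, and $\deg P_1=1$;
\item $k=3$, $d\geq3$, and $\deg P_j=j$ for $j=1,2,3$.
\end{enumerate}
Then for every $\epsilon>0$ and all finite sets $E,F\subset\mathbb{Z}^d$,
\begin{equation}\label{eq:main}
\langle\mathcal{A}_N\mathbf{1}_E,\mathbf{1}_F\rangle\lesssim_{\gamma,\epsilon}N^{-\frac{k+1}{2k+1}+\epsilon}\,|E|^{\frac{k+1}{2k+1}}|F|^{\frac{k+1}{2k+1}}.
\end{equation}
\end{theorem}

The exponent $\frac{k+1}{2k+1}$ equals $2/3$, $3/5$ and $4/7$ in the three cases. The power of $N$ is optimal up to $\epsilon$: for $E=\{\bm{0}\}$ and $F=\{\gamma(1),\ldots,\gamma(N)\}$ the left-hand side is $1$, while $|E||F|\leq N$.\par
The proofs in \cite{DHV,Hughes} have two stages. In the first, Christ's method of refinements \cite{Christ} produces a tower of parameters, which is pruned to remove the flows that return to their starting point. The second is a paucity estimate: for $\bm{z}\neq\bm{0}$ the system $\sum_{i=1}^k(\gamma(n_i)-\gamma(m_i))=\bm{z}$ has $\lesssim_\epsilon N^{k-1+\epsilon}$ solutions. This is proved by a divisor argument, and the delicate part is the case in which the integer to be factorised is zero. For the cubic moment curve the details of that case are omitted in \cite{DHV}; Brandes and Wooley \cite[Corollary 1.2]{BW} have recently given a direct and complete proof of the paucity estimate for this curve.\par
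We use neither refinements nor paucity. In place of the first stage we take an odd power of the incidence matrix of $E$ and $F$, and bound its norm in terms of its largest entry. This leads to a system in $2k+1$ variables, for which we need only the bound $N^{k+\epsilon}$. That bound leaves room for the diagonal solutions, so nothing has to be pruned. Moreover, any one of $k+1$ variables can be singled out in the divisor argument. If all $k+1$ choices lead to zero, then these variables are roots of one and the same polynomial, and such solutions are counted at once.\par
Several ingredients come from earlier work. Systems with an odd number of variables were used for discrete fractional integrals by Oberlin \cite{Oberlin} and Kim \cite{Kim}, who reach them by Christ's method. Comparing the norm of a matrix with a count of walks is a standard device of spectral graph theory, and Lemma \ref{lemma_matrix} is a relative of the Blakley--Roy inequality \cite{BR}. The idea of applying the divisor bound to a polynomial that vanishes on sums of $k-1$ points of the curve is due to Wooley \cite{Wooley} and Parsell and Wooley \cite{PW}, and was applied to the present problem in \cite{Hughes}. For $k=1,2$ the resulting factorisations are the ones used in \cite{DHV}; see also \cite{HW}.\par
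In Section \ref{section_preliminaries} we introduce the system and reduce its study to three model curves. In Section \ref{section_matrix} we deduce Theorem \ref{main_theorem} from a bound for its number of solutions, and in Section \ref{section_solutions} we prove that bound.

\subsection*{Notation and basic facts}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, where $C$ depends only on the curve and on any parameters shown as subscripts. We set $[1,N]:=\{1,\ldots,N\}$. For a real matrix $M$, we denote by $\|M\|$ its $\ell^2\to\ell^2$ norm, which is its largest singular value. The one arithmetic fact we need is the divisor bound \cite[Theorem 315]{HardyWright}: a non-zero integer $t$ has $\lesssim_\epsilon|t|^\epsilon$ divisors, for every $\epsilon>0$.

\section{Preliminaries}\label{section_preliminaries}
Let $R_{k,\gamma}(N)$ be the maximum over $\bm{z}$ of the number of solutions to
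\begin{equation}\label{eq:system}
\gamma(n_0)+\gamma(n_1)+\dots+\gamma(n_k)-\gamma(m_1)-\dots-\gamma(m_k)=\bm{z}
\end{equation}
with all $n_i,m_j\in[1,N]$. Let $L:\mathbb{Q}^d\to\mathbb{Q}^k$ be an affine map. Since the signs in \eqref{eq:system} add up to $1$, a solution for $\gamma,\bm{z}$ is also a solution for $L\circ\gamma,L(\bm{z})$. Hence
\begin{equation}\label{eq:affine}
R_{k,\gamma}(N)\leq R_{k,L\circ\gamma}(N).
\end{equation}
In the three cases of Theorem \ref{main_theorem} we can choose $L$ so that $L\circ\gamma$ is, respectively, the \emph{model curve}
\begin{equation}\label{eq:models}
P(n)\quad(k=1),\qquad (n,P(n))\quad(k=2),\qquad (n,n^2,n^3)\quad(k=3),
\end{equation}
where $P\in\mathbb{Z}[X]$ and $\deg P\geq2$. Indeed, in case (i) take $P=P_d$. In case (ii) take $P=P_2$ and note that $n$ is an affine function of $P_1(n)$. In case (iii), $1,P_1,P_2,P_3$ span the rational polynomials of degree at most $3$.

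\section{The incidence matrix and proof of Theorem \ref{main_theorem}}\label{section_matrix}

\begin{lemma}\label{lemma_matrix}
For every $k\geq1$ and all finite sets $E,F\subset\mathbb{Z}^d$,
\[ \big(N\langle\mathcal{A}_N\mathbf{1}_E,\mathbf{1}_F\rangle\big)^{2k+1}\leq R_{k,\gamma}(N)\,(|E||F|)^{k+1}. \]
\end{lemma}
\begin{proof}
We may take $E,F$ non-empty. Define the $F\times E$ matrices
\[ M(\bm{x},\bm{y}):=|\{n\in[1,N]:\bm{x}-\gamma(n)=\bm{y}\}|,\qquad W:=M(M^{T}M)^k. \]
The entry $W(\bm{x},\bm{y})$ counts the choices of $n_i,m_j\in[1,N]$ for which the steps
\[ -\gamma(n_0),\ +\gamma(m_1),\ -\gamma(n_1),\ \ldots,\ +\gamma(m_k),\ -\gamma(n_k) \]
lead from $\bm{x}$ to $\bm{y}$, landing alternately in $E$ and $F$. Each such choice solves \eqref{eq:system} with $\bm{z}=\bm{x}-\bm{y}$, so $0\leq W(\bm{x},\bm{y})\leq R_{k,\gamma}(N)$. The singular values of $W$ are the $(2k+1)$-th powers of those of $M$, and therefore
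\[ \|M\|^{2k+1}=\|W\|\leq\Big(\sum_{\bm{x}\in F,\,\bm{y}\in E}W(\bm{x},\bm{y})^2\Big)^{1/2}\leq R_{k,\gamma}(N)\,(|E||F|)^{1/2}. \]
Finally, $N\langle\mathcal{A}_N\mathbf{1}_E,\mathbf{1}_F\rangle=\langle M\mathbf{1}_E,\mathbf{1}_F\rangle\leq\|M\|\,(|E||F|)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
By \eqref{eq:affine} and Lemma \ref{lemma_solutions} below, $R_{k,\gamma}(N)\lesssim_\epsilon N^{k+\epsilon}$. Inserting this into Lemma \ref{lemma_matrix}, taking $(2k+1)$-th roots and dividing by $N$ gives \eqref{eq:main}.
\end{proof}

\section{A bound for the number of solutions to the diophantine system}\label{section_solutions}

\begin{lemma}\label{lemma_solutions}
Let $k\in\{1,2,3\}$ and let $\gamma$ be the corresponding model curve in \eqref{eq:models}. Then $R_{k,\gamma}(N)\lesssim_\epsilon N^{k+\epsilon}$ for every $\epsilon>0$.
\end{lemma}
\begin{proof}
For a $k$-tuple $\bm{m}$ of positive integers, define $\Phi_{\bm{m}}\in\mathbb{Z}[X]$ by
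\[ \Phi_{\bm{m}}(X):=Q\big(\gamma(m_1)+\dots+\gamma(m_k)-\gamma(X)\big), \]
where $Q$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
k & Q(\bm{u}) & \Phi_{\bm{m}}(X)\\ \hline
1 & u_1 & P(m_1)-P(X)\\
2 & u_2-P(u_1) & P(m_1)+P(m_2)-P(X)-P(m_1+m_2-X)\\
3 & u_1^3-3u_1u_2+2u_3 & 6(m_1-X)(m_2-X)(m_3-X)
\end{array}
\]
(To check the last row, note that $(a+b)^3-3(a+b)(a^2+b^2)+2(a^3+b^3)=0$. Thus $\Phi_{\bm{m}}(X)$, a cubic form in $X$ and $\bm{m}$, vanishes when $X=m_j$; and its $X^3$ coefficient is $-6$.) We read off two facts.
\begin{enumerate}[(a)]
\item $\Phi_{\bm{m}}(m_j)=0$, so $m_j-n$ divides $\Phi_{\bm{m}}(n)$ for each $j$ and each integer $n$.
\item $\Phi_{\bm{m}}$ is the zero polynomial for only $O(1)$ tuples $\bm{m}$. Indeed, this can happen only if $k=2$, and then $0=\Phi_{\bm{m}}'(0)=P'(m_1+m_2)-P'(0)$ forces $m_1+m_2=O(1)$, because $P'$ is non-constant.
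\end{enumerate}
Fix $\bm{z}$ and divide the solutions of \eqref{eq:system} into two classes.\par
\smallskip
\emph{First class: $\Phi_{\bm{m}}(n_i)=0$ for all $i=0,\ldots,k$.} Each of the at most $N^k$ tuples $\bm{m}$ with $\Phi_{\bm{m}}\not\equiv0$ contributes $O(1)$ solutions, since $\Phi_{\bm{m}}$ has $O(1)$ roots. Each of the $O(1)$ other tuples contributes $O(N^k)$ solutions, since $n_1,\ldots,n_k$ then determine $\gamma(n_0)$. The total is $O(N^k)$.\par
\smallskip
\emph{Second class: $\Phi_{\bm{m}}(n_i)\neq0$ for some $i$.} By symmetry we may take $i=0$, at the cost of a factor $k+1$. Fix $n_1,\ldots,n_k$ in one of $N^k$ ways. By \eqref{eq:system}, this fixes the vector
\[ \bm{w}:=\gamma(m_1)+\dots+\gamma(m_k)-\gamma(n_0), \]
and with it the non-zero integer $Q(\bm{w})=\Phi_{\bm{m}}(n_0)$, which has size $\lesssim N^{O(1)}$. By (a), the differences $h_j:=m_j-n_0$ are non-zero divisors of $Q(\bm{w})$, so there are $\lesssim_\epsilon N^\epsilon$ choices for $(h_1,\ldots,h_k)$. It remains to determine $n_0$. If $k\geq2$, it is fixed by
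\[ w_1=(k-1)n_0+h_1+\dots+h_k. \]
If $k=1$, it is one of the $O(1)$ roots of $P(X+h_1)-P(X)-w_1$, a polynomial of degree $\deg P-1\geq1$. This class therefore contains $\lesssim_\epsilon N^{k+\epsilon}$ solutions.
\end{proof}

The proof of Theorem \ref{main_theorem} is now complete. We close with two remarks on the known extensions of the theorem.

\begin{remark}
We have not used that the parameters fill an interval. For the average over any non-empty set $\mathfrak{X}\subseteq[1,N]$, the same proof bounds the number of solutions by $\lesssim_\epsilon N^\epsilon|\mathfrak{X}|^k$ and gives \eqref{eq:main} with the factor $N^\epsilon|\mathfrak{X}|^{-\frac{k+1}{2k+1}}$. Since $N^\epsilon$ arises only from counting divisors, for $N\geq3$ it can be replaced by $e^{C\log N/\log\log N}$ \cite[Theorem 317]{HardyWright}, as in \cite{DHV}.
\end{remark}

\begin{remark}
Hughes \cite{Hughes} proved \eqref{eq:main} with $k=d$ for every curve with separated degrees and $d\geq2$. Translating, assume $\gamma(0)=\bm{0}$. Among the inputs to his proof are two facts from \cite{PW}, recalled in \cite[Section 3.1]{Hughes}:
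\begin{itemize}
\item there is $Q\in\mathbb{Z}[u_1,\ldots,u_k]$ such that $Q(\gamma(Y_1)+\dots+\gamma(Y_s))$ vanishes identically for $s=k-1$ but not for $s=k$;
\item every vector has $O(1)$ representations as $\gamma(n_1)+\dots+\gamma(n_k)$ with positive integers $n_i$.
\end{itemize}
Given these, our argument proves his estimate too. With this $Q$, property (a) still holds. In the first class $(n_0,\bm{m})$ is a zero of a fixed non-zero polynomial in $k+1$ variables, so it takes $O(N^k)$ values, each of which leaves $O(1)$ choices for $n_1,\ldots,n_k$. In the second class $n_0$ is a root of $\sum_jP_1(X+h_j)-P_1(X)-w_1$, which has degree $\deg P_1\geq1$. Thus $R_{k,\gamma}(N)\lesssim_\epsilon N^{k+\epsilon}$, and Lemma \ref{lemma_matrix} applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR}
G.~R. Blakley and P.~Roy.
\newblock A H\"older type inequality for symmetric matrices with nonnegative entries.
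\newblock \emph{Proc. Amer. Math. Soc.}, 16:1244--1245, 1965.

\bibitem{BW}
J.~Brandes and T.~D. Wooley.
\newblock Structure and paucity in affine diagonal systems, I.
\newblock arXiv:2602.02911, 2026.

\bibitem{Christ}
M.~Christ.
\newblock Convolution, curvature, and combinatorics: a case study.
\newblock \emph{Internat. Math. Res. Notices}, (19):1033--1048, 1998.

\bibitem{DDL}
S.~Dasu, C.~Demeter, and B.~Langowski.
\newblock Sharp $\ell^p$-improving estimates for the discrete paraboloid.
\newblock \emph{J. Fourier Anal. Appl.}, 27, 2021.

\bibitem{DHV}
S.~Dendrinos, K.~Hughes, and M.~Vitturi.
\newblock Some subcritical estimates for the $\ell^p$-improving problem for discrete curves.
\newblock arXiv:2012.06247, 2020.

\bibitem{HKLMY}
R.~Han, V.~Kova\v{c}, M.~T. Lacey, J.~Madrid, and F.~Yang.
\newblock Improving estimates for discrete polynomial averages.
\newblock arXiv:1910.14630, 2019.

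\bibitem{HLY}
R.~Han, M.~T. Lacey, and F.~Yang.
\newblock Averages along the square integers: $\ell^p$-improving and sparse inequalities.
\newblock \emph{Tunis. J. Math.}, 3, 2021.

\bibitem{HardyWright}
G.~H. Hardy and E.~M. Wright.
\newblock \emph{An Introduction to the Theory of Numbers}.
\newblock Oxford University Press, sixth edition, 2008.

\bibitem{Hughes}
K.~Hughes.
\newblock Subcritical paucity and $\ell^p$-improving estimates for finite-type polynomial curves.
\newblock arXiv:2201.11468, 2022.

\bibitem{HW}
K.~Hughes and T.~D. Wooley.
\newblock Discrete restriction for $(x,x^3)$ and related topics.
\newblock arXiv:1911.12262, 2019.

\bibitem{Kim}
J.~Kim.
\newblock On discrete fractional integral operators and related Diophantine equations.
\newblock arXiv:1106.0203, 2011.

\bibitem{Oberlin}
D.~M. Oberlin.
\newblock Two discrete fractional integrals.
\newblock \emph{Math. Res. Lett.}, 8:1--6, 2001.

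\bibitem{PW}
S.~T. Parsell and T.~D. Wooley.
\newblock A quasi-paucity problem.
\newblock \emph{Michigan Math. J.}, 50(3), 2002.

\bibitem{Wooley}
T.~D. Wooley.
\newblock A note on symmetric diagonal equations.
\newblock In \emph{Number Theory with an Emphasis on the Markoff Spectrum (Provo, UT, 1991)}. Dekker, New York, 1993.

\end{thebibliography}

\end{document}
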